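# On the Lipschitz type of conjugate normal surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**
We show that the outer bi-Lipschitz type of a normal surface singularity cannot be described by numerical invariants, decorated resolution graphs or any other algebraic data. For every automorphism of $\overline{\mathbb Q}$ except the identity and complex conjugation, there is an isolated singularity in $\mathbb C^3$ which is not bi-Lipschitz equivalent to its conjugate, although both are fibres of one Whitney regular family. The reason is that the Lipschitz type can determine an arbitrary curve over $\overline{\mathbb Q}$, up to complex conjugation.

## 0 Introduction

Let $(X,0)\subseteq(\mathbb C^N,0)$ be a normal surface singularity with its outer metric, the restriction of the Euclidean distance. Two germs have the same *Lipschitz type* if they are bi-Lipschitz homeomorphic for this metric.

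Equisingularity of a family of such germs can be read off from numbers. A. Hennings [H] characterizes Whitney regularity by the constancy of $K^2$ and $\chi(E)$ on the minimal resolution, the Milnor number $\mu^{(2)}$ of a general hyperplane section, and the multiplicity $m$. He gives a similar criterion for a condition on the relative Nash transformation. In $\mathbb C^3$ there are numerical criteria for generic Zariski equisingularity ([BH], [PP2]), and such families are bi-Lipschitz trivial ([NP1], [PP1]).

We ask whether data of this kind also determine the Lipschitz type of a single germ. For plane curves they do, since the Puiseux pairs and intersection numbers suffice [PT]. For the inner metric of normal surfaces there is a classification by discrete data [BNP]. For the outer metric, W. Neumann and A. Pichon [NP1] show that the Lipschitz type determines the decorated resolution graphs of the blow-up of the maximal ideal and of the Nash transformation, and the topology of the generic discriminant. One may hope that some enlargement of this list is a complete invariant.

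All the invariants in this list, and all the numbers above, are *algebraic*: they do not change when a field automorphism of $\mathbb C$ is applied to the equations. We prove that no collection of algebraic invariants is complete, even within one Whitney regular family of hypersurfaces. For isolated singularities in $\mathbb C^3$ we obtain:

(1) An automorphism of $\mathbb C$ preserves all Lipschitz types if and only if it acts on $\overline{\mathbb Q}$ as the identity or as complex conjugation (Theorem 3).

(2) All Lipschitz types can be realized over a subfield $k\subseteq\mathbb C$ if and only if $k$ contains $\overline{\mathbb Q}$ (Theorem 4).

(3) For each $n\geq3$ there is an irreducible Whitney regular family of multiplicity $n$ with at least $\frac{(n-1)!-2}{6(n+1)}$ Lipschitz types (Theorem 2).

The "if" parts of (1) and (2) follow easily from known results. A classification of Lipschitz types is not attempted here.

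The first section treats germs whose tangent cone is a plane. The exceptional curve of the normalized blow-up is then a branched covering of $\mathbb P^1$, and we show under two mild conditions that its topological type is a Lipschitz invariant. This uses the tangent map of J. E. Sampaio [Sa], and it refines the invariance of the number of sheets over the tangent cone [FS]. With three branch points, the topology determines the complex structure of the curve. The second section realizes all such coverings in Whitney regular families, and the third applies Belyi's theorem.

That the branching can vary in a Whitney regular family is known from the example $z^3+tx^4z+x^6+y^6$ of J. Briançon and J.-P. Speder [BS]. Superisolated singularities with the same combinatorics and different Lipschitz types are given in [NP2]. Our equations are a weighted form of I. Luengo's superisolated singularities [Lu]. The study of conjugate varieties goes back to J.-P. Serre [Se], and the idea of obtaining faithful Galois actions from Belyi's theorem to A. Grothendieck. Faithful actions on projective surfaces and on plane curves are constructed in [EV], [BCG] and [LP]. In contrast to these, our conjugate germs have the same embedded topology and can be deformed into each other equisingularly.

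## 1 The covering of the tangent plane

Let $(X,0)\subseteq(\mathbb C^N,0)$ be a reduced germ of pure dimension 2 whose reduced tangent cone is a plane $P$. Choose a linear projection $\pi:\mathbb C^N\to P$ which is the identity on $P$. Then

$$|p-\pi(p)|=o(|p|)\qquad\text{for } p\in X,\ p\to0 .$$

We take a representative which is finite over a ball in $P$ and satisfies $|p|\le2|\pi(p)|$. Outside a curve $\Delta\subseteq P$ it is an unbranched covering.

Let $\Lambda\subseteq P$ be a nonempty finite union of lines through $0$ containing the tangent cone of $\Delta$, and put $U=P-\Lambda$. If $K\subseteq U$ is compact, then $rK$ does not meet $\Delta$ for small $r>0$. So $\pi:r^{-1}X\to P$ is a covering over $K$, and transport along rays identifies these coverings for all small $r$. This defines a finite covering

$$T_X\to U .$$

A line of $\Lambda$ is a *branch line* if a meridian around it has nontrivial monodromy. The covering $T_X$ extends over the complement $P^*$ of the branch lines and the origin.

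The algebraic meaning of $T_X$ is as follows. Let $\tilde P\to P$ be the blow-up of $0$, with exceptional line $\mathbb P(P)$. The components of $\pi$ generate a reduction of the maximal ideal of $X$. Hence the normalized blow-up $\tilde X$ of the maximal ideal is finite over $\tilde P$.

Near a point of $\mathbb P(P)-\mathbb P(\Lambda)$, the map $\tilde X\to\tilde P$ can branch only along the exceptional line. Since $\tilde X$ is normal, the map is there a disjoint union of maps $(\xi,u)\mapsto(\xi^e,u)$. The numbers $e$ are the multiplicities of the exceptional divisor of $\tilde X$. They are also the cycle lengths of the monodromy of $T_X$ along a *Hopf circle* $\theta\mapsto e^{i\theta}v$. So the exceptional divisor is reduced exactly when this monodromy is trivial.

Notation: We say that $X$ is *of covering type* if its reduced tangent cone is a plane $P$ and the exceptional divisor of $\tilde X$ is reduced. We then write $C_X$ for the normalization of this divisor, and

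$$\beta_X:C_X\to\mathbb P(P)\cong\mathbb P^1$$

for the projection. In this case $T_X$ is the pull-back of $\beta_X$ to $P^*$, and the branch lines correspond to the branch points of $\beta_X$.

**Theorem 1:** Let $X$ be of covering type, and suppose that $\beta_X$ has at least three branch points. Let $(Y,0)\subseteq(\mathbb C^M,0)$ be any reduced complex analytic germ of the same Lipschitz type. Then:

a) $Y$ is of covering type, and there are homeomorphisms $\Psi:C_X\to C_Y$ and $\psi:\mathbb P^1\to\mathbb P^1$ with $\beta_Y\Psi=\psi\beta_X$.

b) If there are exactly three branch points, then $\Psi$ and $\psi$ can be chosen both holomorphic or both antiholomorphic.

Proof: Let $h:(X,0)\to(Y,0)$ be bi-Lipschitz.

(1) *The tangent map*, following [Sa]. Extend $h$ and $h^{-1}$ componentwise to Lipschitz maps $H:\mathbb C^N\to\mathbb C^M$ and $G:\mathbb C^M\to\mathbb C^N$. By Arzelà–Ascoli there is a sequence $r_k\to0$ such that

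$$H_k(p)=r_k^{-1}H(r_kp),\qquad G_k(q)=r_k^{-1}G(r_kq)$$

converge locally uniformly to maps $H_\infty$, $G_\infty$. Put $X_k=r_k^{-1}X$ and $Y_k=r_k^{-1}Y$.

For each vector $v$ of the tangent cone of an analytic germ there is an arc $rv+o(r)$ in the germ. So every $v\in P$ is a limit of points $p_k\in X_k$. Then $H_\infty(v)=\lim H_k(p_k)$ lies in the tangent cone $Q$ of $Y$, and $G_\infty H_\infty(v)=v$. The same holds with $X$ and $Y$ exchanged. Thus

$$\varphi=H_\infty|P:\ P\to Q$$

is a homeomorphism with $\varphi(0)=0$.

A complex cone which is a topological manifold is a linear subspace [Pr]. So $Q$ is a plane. Being homeomorphic to $X$, the germ $Y$ has pure dimension 2, and we can define $\pi',\Lambda',U',Q^*,T_Y$ for it. Uniformly for $p\in X_k$ and $q\in Y_k$ in fixed bounded sets we have

$$(*)\qquad |p-\pi p|\to0,\quad |q-\pi'q|\to0,\quad |H_k(p)-\varphi(\pi p)|\to0,\quad |G_k(q)-\varphi^{-1}(\pi'q)|\to0 .$$

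(2) *Comparison of the coverings.* Put $W=U\cap\varphi^{-1}(U')$. This set is nonempty and connected by the Lemma below. We claim that $T_X$ and $\varphi^*T_Y$ are isomorphic over $W$.

Fix $v\in W$. For large $k$, identify the fibre $T_{X,v}$ with the fibre of $X_k$ over $v$, and $T_{Y,\varphi(v)}$ with the fibre of $Y_k$ over $\varphi(v)$. For $p\in T_{X,v}$, lift the short segment from $\pi'H_k(p)$ to $\varphi(v)$ to a path in $Y_k$ starting at $H_k(p)$. Call its end point $b_k(p)$. In the same way $G_k$ gives a map $b_k':T_{Y,\varphi(v)}\to T_{X,v}$.

Apply $G_k$ to the lifted segment defining $b_k(p)$, and append the lifted segment defining $b'_k(b_k(p))$. This is a path in $X_k$ from $p$ to $b_k'b_k(p)$. By $(*)$ it lies, for large $k$, over a fixed small ball around $v$, where $X_k$ is a trivial covering. Hence $b_k'b_k(p)=p$. By symmetry $b_k$ is bijective. There are only finitely many such bijections, so after passing to a subsequence $b_k=b$ is independent of $k$.

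Let $\gamma$ be a loop in $W$ at $v$, and let $\tilde\gamma$ be its lift to $X_k$ starting at $p$. By $(*)$ the projection of $H_k\tilde\gamma$ tends uniformly to $\varphi\gamma$. For large $k$ the linear homotopy between these two paths stays in a fixed compact subset of $U'$, so it lifts to $Y_k$. The lifted homotopy shows that $b$ carries the monodromy of $\gamma$ to that of $\varphi\gamma$. This proves the claim.

(3) *The branch lines.* A point $v\neq0$ of $P$ lies in $P^*$ if and only if it has a neighbourhood $O$ such that $T_X$ is trivial over $O\cap W$. The condition is clearly necessary. Conversely, by the Lemma a trivialization over $O\cap W$ extends over $O\cap U$, so small meridians near $v$ act trivially.

The same description holds for $Q^*$, with $\varphi(W)$ in place of $W$. Now (2) gives $\varphi(P^*)=Q^*$. By the Lemma the isomorphism in (2) extends:

$$T_X\cong\varphi^*T_Y\quad\text{over }P^* .$$

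Moreover $\varphi$ maps the punctured branch lines of $X$ onto those of $Y$. In particular both germs have the same number $s\geq3$ of branch lines.

(4) *Passage to the projective line.* Let $S\subseteq\mathbb P(P)$ and $S'\subseteq\mathbb P(Q)$ be the sets of branch lines. We have $P^*\cong\mathbb C^*\times(\mathbb P(P)-S)$, and the fundamental group of the second factor is free of rank $s-1\geq2$. So the Hopf circle generates the centre of $\pi_1(P^*)$, and likewise for $Q^*$.

The isomorphism $\varphi_*$ preserves centres. Hence $T_Y$ has trivial monodromy along the Hopf circle, and $Y$ is of covering type. Dividing by the centres, we get an isomorphism

$$\pi_1(\mathbb P(P)-S)\to\pi_1(\mathbb P(Q)-S')$$

which carries the monodromy of $\beta_X$ to that of $\beta_Y$.

By continuity, $\varphi$ maps a small meridian of a branch line into a small ball around a point of the corresponding line. The image is therefore conjugate to a power of the meridian of that line. The exponent is $\pm1$, because the meridians form bases of $H_1(P^*,\mathbb Z)$ and $H_1(Q^*,\mathbb Z)$.

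So our isomorphism preserves the conjugacy classes of the loops around the punctures, up to orientation. By the Dehn–Nielsen–Baer theorem for punctured surfaces [FM, Th. 8.8], every such isomorphism is induced by a homeomorphism $\psi$, possibly reversing the orientation. It lifts to the coverings and extends over the punctures. This proves a).

If $s=3$, then $\psi$ is isotopic, relative to the three points, to a Möbius transformation or to the complex conjugate of one [FM, Prop. 2.3]. Replace $\psi$ by this map and lift the isotopy. Then $\Psi$ is holomorphic or antiholomorphic accordingly, which proves b). ∎

**Lemma:** (Extension of isomorphisms of coverings)

Call a closed subset $A$ of a manifold $Z$ *thin* if $O-A$ is nonempty and connected for every nonempty connected open set $O\subseteq Z$. Nowhere dense complex analytic subsets are thin. Thinness is preserved by homeomorphisms, finite unions and restriction to open sets. If $A$ is thin, then every isomorphism over $Z-A$ between two finite coverings of $Z$ extends uniquely over $Z$.

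Proof: The first statement is standard. For a union, remove the sets one after the other. If both coverings are trivial over a connected open set $O$, then the isomorphism is a constant permutation over the connected set $O-A$. It extends uniquely over $O$, and these extensions agree on overlaps. ∎

## 2 Realization in a Whitney regular family

Fix $n\geq2$ and give the variables $x,y,z$ the weights $1,1,2$. Consider a polynomial

$$F=z^n+a_2(x,y)z^{n-1}+a_4(x,y)z^{n-2}+\dots+a_{2n}(x,y),$$

where $a_i$ is a form of degree $i$. It defines a compact curve $\Gamma$ in the total space of $\mathcal O_{\mathbb P^1}(2)$, finite of degree $n$ over $\mathbb P^1$. In the chart $u=y/x$, $v=z/x^2$ its equation is $F(1,u,v)=0$. The second chart is symmetric and will not be written out.

Suppose that $\Gamma$ is reduced and irreducible. Let $\ell(x,y)$ be a linear form which does not vanish at the images in $\mathbb P^1$ of the singular points of $\Gamma$. We define $X=X(F,\ell)\subseteq(\mathbb C^3,0)$ by

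$$f=F+\ell^{2n+1}=0 .$$

The initial form of $f$ is $z^n$, so the reduced tangent cone is the plane $P=\{z=0\}$. The substitution $y=xu$, $z=x^2v$ gives a surface

$$\tilde X:\qquad F(1,u,v)+x\,\ell(1,u)^{2n+1}=0 .$$

This equation is monic in $v$, so $\tilde X$ is finite over $\tilde P$. The map $\tilde X\to X$ is therefore proper. It is an isomorphism outside the divisor $x=0$, which is the reduced curve $\Gamma$.

The surface $\tilde X$ is smooth at the smooth points of $\Gamma$. It is also smooth at the singular points, because there the derivative of the equation with respect to $x$ is not zero. Thus $X$ is an isolated hypersurface singularity, in particular normal, and $\tilde X$ is its normalized blow-up. We conclude:

$X(F,\ell)$ *is of covering type, and* $\beta_X$ *is the projection of the normalization of* $\Gamma$ *to* $\mathbb P^1$.

Since $\Gamma^2=-n$, the surface $\tilde X$ is also the minimal resolution. The direct image of $\mathcal O_\Gamma$ on $\mathbb P^1$ is $\bigoplus_{i=0}^{n-1}\mathcal O(-2i)$, so $\Gamma$ has arithmetic genus $(n-1)^2$. A general plane section of $X$ is semi-quasihomogeneous of degree $2n$ for the weights $1,2$. With the adjunction formula, the four invariants of [H, Satz 2] are

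$$(**)\qquad K^2=-n(2n-3)^2,\quad \chi(E)=\chi(\Gamma),\quad \mu^{(2)}=(n-1)(2n-1),\quad m=n .$$

They do not depend on the branching of $\beta_X$.

Let $B_{n,g}$ be the space of pairs $(F,\ell)$ as above for which $\Gamma$ has geometric genus $g$ and only nodes as singularities. On a Hirzebruch surface, the irreducible nodal curves of given genus in a given linear system form an irreducible variety, if there are any [Ty]. Our curves form an open subset of such a variety on $\mathbb F_2$, and the condition on $\ell$ is open. So $B_{n,g}$ is irreducible or empty.

Over any disc mapping holomorphically to $B_{n,g}$, the family $X(F,\ell)$ is Whitney regular. This follows from $(**)$ and [H, Satz 2]; Appendix 2 contains a direct proof.[1] Any two points of an irreducible variety lie on an irreducible curve. Hence any two members are fibres of a Whitney regular family over a connected Riemann surface. By the Thom–Mather isotopy theorem they have the same embedded topological type.

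By a *Belyi map* we mean a holomorphic map $\beta:C\to\mathbb P^1$ from a smooth connected projective curve whose branch points are exactly $0,1,\infty$. Every Belyi map can be defined over $\overline{\mathbb Q}$. Conversely, every curve of positive genus over $\overline{\mathbb Q}$ admits a Belyi map [Be].[2]

**Theorem 2:**

a) Every Belyi map of degree $n$ and genus $g$ is isomorphic to $\beta_X$ for some $X=X(F,\ell)$ with $(F,\ell)\in B_{n,g}$ defined over $\overline{\mathbb Q}$.

b) For every $n\geq3$ there is a $g$ such that the Whitney regular family over $B_{n,g}$ contains at least $\frac{(n-1)!-2}{6(n+1)}$ Lipschitz types.

Proof: a) By Appendix 1 the curve is, over $\mathbb P^1$, the normalization of a nodal curve $F=0$ defined over $\overline{\mathbb Q}$. It remains to choose a general $\ell$ with rational coefficients.

b) Connected coverings of degree $n$ of $\mathbb P^1-\{0,1,\infty\}$ correspond to transitive pairs $(s_0,s_1)$ of permutations, up to conjugation. There are $(n-1)!\,n!$ pairs in which $s_0$ is an $n$-cycle, hence at least $(n-1)!$ classes. Only two of these classes have fewer than three branch points, namely those with $s_1=1$ and with $s_0s_1=1$.

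By a), each of the other classes is realized in some $B_{n,g}$. Exactly 12 holomorphic or antiholomorphic automorphisms of $\mathbb P^1$ preserve $\{0,1,\infty\}$. So by Theorem 1 b) at most 12 classes give the same Lipschitz type. Finally, the Riemann–Hurwitz formula gives $2g\le n-1$, which leaves at most $(n+1)/2$ values of $g$. ∎

---

[1] For hypersurfaces the relative Nash transformation is the relative conormal space. So these families also satisfy the Nash condition of [H, Satz 1].

[2] A covering of positive genus has at least three branch points.

## 3 Conjugate singularities

Let $X$ be the germ at $0$ of an algebraic set, and let $\tau$ be a field automorphism of $\mathbb C$. Applying $\tau$ to the coefficients of the equations gives the conjugate germ $X^\tau$. Tangent cone, blow-up and normalization commute with conjugation. So if $X$ is of covering type, then $X^\tau$ is too, and

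$$C_{X^\tau}\cong(C_X)^\tau .$$

Complex conjugation gives a germ isometric to $X$. On $\overline{\mathbb Q}$ it is the only nontrivial automorphism which preserves all Lipschitz types.

**Theorem 3:** For a field automorphism $\tau$ of $\mathbb C$ the following are equivalent:

a) The restriction of $\tau$ to $\overline{\mathbb Q}$ is the identity or complex conjugation.

b) $X$ and $X^\tau$ have the same Lipschitz type for every isolated surface singularity $X\subseteq(\mathbb C^3,0)$ given by a polynomial.

c) $X$ and $X^\tau$ have the same Lipschitz type for every such $X$ which is defined over $\overline{\mathbb Q}$ and lies in a connected Whitney regular family with $X^\tau$.

Proof: a) ⇒ b). After composing with complex conjugation if necessary, $\tau$ fixes $\overline{\mathbb Q}$. Then the Lemma below applies.

b) ⇒ c) is trivial.

c) ⇒ a). Suppose that a) fails. Then the conditions $\tau(j)=j$ and $\tau(j)=\bar j$ define two proper $\mathbb Q$-subspaces of $\overline{\mathbb Q}$. Their union is not the whole space, so there is an algebraic number $j$ with

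$$\tau(j)\neq j,\qquad\tau(j)\neq\bar j .$$

Let $C$ be the elliptic curve with invariant $j$, and choose a Belyi map on it, of degree $n$ say. Theorem 2 gives $X=X(F,\ell)$ over $\overline{\mathbb Q}$ with $C_X\cong C$ and $(F,\ell)\in B_{n,1}$. The conjugate pair also lies in $B_{n,1}$. So $X$ and $X^\tau$ belong to a connected Whitney regular family.

The curve $C_{X^\tau}$ has invariant $\tau(j)$. It is isomorphic neither to $C$ nor to the complex conjugate of $C$. By Theorem 1 b) the germs $X$ and $X^\tau$ have different Lipschitz types, so c) fails. ∎

In particular, no collection of algebraic invariants determines the Lipschitz type, even together with the embedded topological type. If $j$ is chosen totally real of degree $d$, the same construction gives $d$ conjugate germs in one Whitney regular family with pairwise different Lipschitz types.

**Theorem 4:** For a subfield $k\subseteq\mathbb C$ the following are equivalent:

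a) $k$ contains $\overline{\mathbb Q}$.

b) Every isolated surface singularity in $\mathbb C^3$ has the Lipschitz type of a germ $(Y,0)\subseteq(\mathbb C^M,0)$ defined by polynomials over $k$, for some $M$.

Proof: a) ⇒ b). By finite determinacy the singularity is isomorphic to one given by a polynomial. Now use the Lemma below.

b) ⇒ a). Suppose that $k$ does not contain $\overline{\mathbb Q}$. As before, there is an algebraic number $j$ with $j\notin k$ and $\bar j\notin k$. Choose $X$ by Theorem 2 so that $\beta_X$ is a Belyi map on the elliptic curve with invariant $j$.

Let $Y$ have the same Lipschitz type. By Theorem 1, $Y$ is of covering type and $C_Y$ is an elliptic curve with invariant $j$ or $\bar j$. If $Y$ were defined over $k$, this invariant would be fixed by all automorphisms of $\mathbb C$ over $k$. It would then lie in $k$, a contradiction. ∎

**Lemma:** (Transcendental coefficients)

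Let $f\in\mathbb C[x,y,z]$ define an isolated singularity $X$. Then $X$ has the Lipschitz type of a singularity defined by a polynomial over $\overline{\mathbb Q}$. It also has the Lipschitz type of $X^\tau$ for every $\tau$ fixing $\overline{\mathbb Q}$.

Proof: We use two known results on families of isolated singularities in $\mathbb C^3$.

- The numbers of Briançon and Henry (the sequence $\mu^*$ and the numbers of vanishing double folds and cusps) are algebraic invariants and are upper semicontinuous in the analytic Zariski topology. Their constancy is equivalent to generic Zariski equisingularity ([BH, Th. 4.1], see also [PP2]).
- A generically Zariski equisingular family is locally bi-Lipschitz trivial [PP1].

Let $Z$ be the smallest subvariety defined over $\overline{\mathbb Q}$ which contains $f$, in the space of polynomials of degree at most $\deg f$. It is irreducible. Its smooth points with isolated singularity form a connected complex manifold. The locus $Z'$ in this manifold where the numbers take their generic values is the complement of a proper analytic subset. So $Z'$ is nonempty, open and connected, and the Lipschitz type is constant on it.

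The orbit of $f$ under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$ is the complement in $Z$ of the countably many proper subvarieties defined over $\overline{\mathbb Q}$. It is dense, so it meets $Z'$. The conditions defining $Z'$ are invariant under these automorphisms, so $Z'$ contains the whole orbit. It also contains $\overline{\mathbb Q}$-points, since these are dense in $Z$. ∎

Remark: Theorem 3 is compatible with the numerical criteria for families. Those criteria make the Lipschitz type constant on each connected component of the locus where the numbers take given values. Conjugation permutes these components, and the Lipschitz type can distinguish them.

Example: Let $X_a\subseteq(\mathbb C^3,0)$ be defined by

$$z^3(z-x^2)^2(z-ax^2)-x^{11}y+y^{13}=0 .$$

This is $X(F,y)$ with $n=6$. In the first chart $\Gamma$ is the graph of

$$u=R(v)=v^3(v-1)^2(v-a).$$

Its only singular point is unibranch and lies over $x=0$. By $(**)$ and [H, Satz 2] the family $(X_a)_{a\in\mathbb C}$ is Whitney regular, and $\beta_{X_a}$ is the polynomial $R$. We have

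$$R'(v)=v^2(v-1)\bigl(6v^2-(5a+4)v+3a\bigr).$$

When the quadratic factor has distinct roots, integration of $R'$ between them shows that $R$ takes the same value at both if and only if

$$25a^3-12a^2-24a-16=0 .$$

This cubic is a classical example in the theory of plane trees [LZ, Ch. 2]. It is irreducible over $\mathbb Q$ and has exactly one real root. For each of its roots, $R$ has three branch points, with the distinct ramification types $(3,2,1)$, $(2,2,1,1)$ and $(6)$.

A map $\Psi$ as in Theorem 1 b) must therefore fix $v=0,1,\infty$ and preserve the simple zero of $R$. So two roots give the same Lipschitz type only if they are equal or complex conjugate. The real root and a non-real root thus give conjugate singularities of multiplicity 6 with different Lipschitz types.

## Appendix 1: Nodal models of Belyi maps

Let $\beta:C\to\mathbb P^1$ be a Belyi map over $\overline{\mathbb Q}$, of degree $n$ and genus $g$. Put $L=\beta^*\mathcal O(2)$. A section $\zeta\in H^0(C,L)$ is the same as a map $\iota_\zeta$ over $\mathbb P^1$ from $C$ to the total space of $\mathcal O(2)$. Locally we write $\iota_\zeta=(u,v)$.

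**A.1:** There is a section $\zeta$ defined over $\overline{\mathbb Q}$ such that $\iota_\zeta$ is birational onto a curve with only nodes. This curve has an equation $F=0$ over $\overline{\mathbb Q}$ of the form used in Section 2.

Proof: The Riemann–Hurwitz formula gives $2g-2\le-2n+3(n-1)$. Hence

$$\deg L=2n\geq n+2\geq2g+3 .$$

So $H^0(C,L)\to H^0(D,L|D)$ is surjective for every effective divisor $D$ of degree at most 4. We exclude the sections with one of the following properties.

(1) $dv(p)=0$ at a ramification point $p$ of $\beta$.

(2) $v(p)=v(q)$ for two distinct points of a fibre of $\beta$, at least one of which is ramified.

(3) $v(p)=v(q)=v(q')$ for three distinct points of a fibre.

(4) $v(p)=v(q)$ and $\frac{dv}{du}(p)=\frac{dv}{du}(q)$ for two distinct unramified points of a fibre.

By the surjectivity above, (1) and (2) describe finitely many hyperplanes in $H^0(C,L)$. In (3) and (4) the points vary in families of dimension at most one, and each choice of points imposes two independent linear conditions. So the excluded sections lie in a proper algebraic subset. We choose $\zeta$ over $\overline{\mathbb Q}$ outside it.

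Then $\iota_\zeta$ is an immersion, since (1) is excluded. Since (2), (3) and (4) are excluded, at most two branches pass through any point of the image, and they meet transversally. In particular $\iota_\zeta$ is birational onto its image.

For $F$ take the characteristic polynomial of multiplication by $\zeta$ on the vector bundle $\beta_*\mathcal O_C$. Its coefficients are sections of $\mathcal O(2i)$, $1\le i\le n$, defined over $\overline{\mathbb Q}$. Its zero set is the image of $\iota_\zeta$, and it is reduced because $\zeta$ separates the points of a general fibre. ∎

## Appendix 2: Whitney regularity of the nodal families

Let $(F_t,\ell_t)\in B_{n,g}$ depend holomorphically on a parameter $t$ in a disc $D$. Let $\mathcal X\subseteq\mathbb C^3\times D$ be the total space of the singularities $X(F_t,\ell_t)$, taken near $\Sigma=\{0\}\times D$. The following is B. Teissier's argument that a strong simultaneous resolution implies the Whitney conditions [T], in our special case.

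**A.2:** The pair $(\mathcal X-\Sigma,\Sigma)$ is Whitney regular.

Proof: The assertion is local on $D$. The resolutions of Section 2 form a proper modification $\tilde{\mathcal X}\to\mathcal X$, and $\tilde{\mathcal X}$ is smooth over $D$ near the exceptional divisor $x=0$. We claim that near each point of this divisor there is a holomorphic vector field $\eta$ on $\tilde{\mathcal X}$ with

$$\eta(t)=1,\qquad\eta(x)\in(x).$$

At a smooth point of $\Gamma_t$ this is clear, since $x$ and $t$ are part of a coordinate system.

Near a node, each nearby curve has at most one singular point. All the curves have $(n-1)^2-g$ nodes, so every node persists. The Morse lemma with parameters gives coordinates $u',v',t$ in which $F_t(1,u,v)=u'v'$. These are also coordinates on $\tilde{\mathcal X}$, and there $x$ is a unit times $u'v'$. So $\eta=\partial/\partial t$ has the required property.

Glue these fields by a smooth partition of unity. The resulting field $\eta$ satisfies $\eta(t)=1$. Its values on $x$, $y=xu$ and $z=x^2v$ are locally $O(|x|)$, and similarly in the other chart. By properness there is a constant $c$ such that, at every point $(p,t)\in\mathcal X-\Sigma$ near a given point of $\Sigma$, the tangent space contains a vector $(w,1)$ with

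$$|w|\le c\,|p| .$$

This is Verdier's condition (w) along $\Sigma$. For analytic sets it implies the Whitney conditions [V]. ∎
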